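\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Real zeros and typical configurations\\ for multiple orthogonal polynomial ensembles of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux proved that the average characteristic polynomial of a multiple orthogonal polynomial ensemble of mixed type is a Riemann--Hilbert minor $\det Y_{1,1}$. He asked whether its zeros are real, and suggested that they describe the typical configuration. We prove both statements for every biorthogonal ensemble built from two weak Chebyshev systems, and show that positivity of the density alone does not give real zeros. The zeros $\zeta_k$ are majorized by the mean positions of the ordered particles $x_k$, and satisfy the sharp inequality $\E\sum_k(x_k-\zeta_k)^2\le\Var\sum_kx_k$. We bound the right side uniformly for non-intersecting Brownian bridges with arbitrary endpoints, and for Chebyshev multiple orthogonal polynomial ensembles on a bounded interval. The main tool is a Lee--Yang type theorem for multiplicative statistics.
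\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $\mu$ be a $\sigma$-finite measure on a Borel set $\Gamma\subset\R$. Let $f=(f_1,\dots,f_n)^T$ and $g=(g_1,\dots,g_n)^T$ be real Borel functions with $(1+x^2)f_ig_j\in L^1(\mu)$. Call $\varphi:\Gamma\to\C$ \emph{admissible} if it is Borel and all $\varphi f_ig_j$ are integrable. Put
\[
H(\varphi)=\int\varphi\,fg^T\,d\mu,\qquad A(\varphi)=H(1)^{-1}H(\varphi).
\]
We always assume $\det H(1)>0$. The biorthogonal ensemble is
\begin{equation}\label{eq:ens}
\frac{\det[f_i(x_j)]\,\det[g_i(x_j)]}{\det H(1)}\prod_{j=1}^nd\mu(x_j),\qquad x_1<\dots<x_n .
\end{equation}
Andr\'eief's identity gives
\begin{equation}\label{eq:and}
\E\prod_{j=1}^n\varphi(x_j)=\det A(\varphi).
\end{equation}
The \emph{average characteristic polynomial} is $P(z)=\E\prod_j(z-x_j)=\det(z-A(x))$.

The ensemble is a \emph{multiple orthogonal polynomial (MOP) ensemble of type $(p,q)$} \cite{DK} if the components of $f$ and $g$ are, respectively,
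\[
x^iw_{1,k}(x)\quad(0\le i<n_k,\ 1\le k\le p),\qquad
x^iw_{2,l}(x)\quad(0\le i<m_l,\ 1\le l\le q).
\]
It is of \emph{mixed type} if $p,q\ge2$.

We call $f$ a \emph{weak Chebyshev system} if $\det[f_i(t_j)]\ge0$ for all $t_1<\dots<t_n$ in $\Gamma$, and a \emph{Chebyshev system} if the inequality is always strict. (A constant negative sign is removed by changing the sign of one function.) We call \eqref{eq:ens} a \emph{Chebyshev ensemble} if $f$ and $g$ are weak Chebyshev systems, and \emph{strict} if both are Chebyshev systems.

For a family of MOP weights, the Chebyshev property is the usual AT condition. Angelesco weights give weak Chebyshev systems. Non-intersecting Brownian bridges with arbitrary starting and ending points, the motivating example of \cite{DK,Del}, form a strict Chebyshev ensemble. If $p=1$, every MOP ensemble with nonnegative density is a Chebyshev ensemble: move $w_{1,1}$ into $g$, so that the first determinant is a Vandermonde determinant. The same holds if $q=1$.

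\subsection{Previous results}

Let $Y$ be the Riemann--Hilbert matrix of a MOP ensemble with $d\mu=dx$, divided into blocks of sizes $p$ and $q$. Delvaux \cite{Del} proved
\begin{equation}\label{eq:del}
P(z)=\det Y_{1,1}(z),\quad
\E\prod_j\frac1{z-x_j}=\det Y_{2,2}(z),\quad
\E\prod_j\frac{y-x_j}{z-x_j}=\det\bigl(Y(z)^{-1}Y(y)\bigr)_{1,1},
\end{equation}
and gave formulas for general products and ratios. In \cite[Remark 1.4(a)]{Del} he interpreted the zeros of $\det Y_{1,1}$ heuristically as the typical configuration, and stated as an open problem whether they are real.

The algebraic side has since been developed much further, for example in \cite{BC,ASW}. On the zeros, the best results I know are the following.
\begin{itemize}
\item If $\min(p,q)=1$, then $P$ is a type II multiple orthogonal polynomial. For AT and Angelesco systems its zeros are real and simple, and neighbouring polynomials interlace; see \cite{HVA,KV}. If $f=g$, reality is immediate because $H(1)$ is positive definite and $H(x)$ is symmetric.
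\item For two Nikishin systems, reality and interlacing are known for the zeros of the mixed-type linear forms \cite{FLLS}. These forms are different objects from $\det Y_{1,1}$.
\item For step-line multi-indices, Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM} obtain real, simple, interlacing zeros by assuming that the banded recurrence matrix has, after a shift, a positive bidiagonal factorization. See \cite{BFM2} for unbounded matrices.
\item Hardy \cite{Har}, extending Simon's result for orthogonal polynomials \cite{Sim}, proved that zeros and particles have asymptotically the same moments. He does not need a Chebyshev condition, but assumes a band structure and growth bounds for the recurrence coefficients. To deduce weak convergence of the zeros he also \emph{assumes} that they are real.
\end{itemize}

\subsection{New results}

The first theorem answers Delvaux's question.

\begin{theorem}\label{thm:zeros}
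\emph{(a)} In every Chebyshev ensemble, all zeros of $P$ are real. If the ensemble is strict, they are simple. If in addition $n\ge2$ and $(f_1,\dots,f_{n-1})$ and $(g_1,\dots,g_{n-1})$ are Chebyshev systems, then the zeros of their average characteristic polynomial strictly interlace those of $P$.

\emph{(b)} In every Chebyshev ensemble,
\[
\E\prod_j\frac1{z-x_j}\ne0\quad(\im z\neq0),\qquad
\E\prod_j\frac{y-x_j}{z-x_j}\ne0\quad(\im y\cdot\im z>0).
\]
If $\Gamma\subset[a,b]$, the points $y_k,z_l$ lie off $[a,b]$, and the angles under which $[a,b]$ is seen from these points sum to less than $\pi$, then
\[
\E\prod_j\frac{\prod_{k}(y_k-x_j)}{\prod_{l}(z_l-x_j)}\ne0 .
\]

\emph{(c)} There is a MOP ensemble with $p=q=n=2$, smooth positive rapidly decreasing weights on $\R$, and nonnegative density, for which $P$ has no real zero.
\end{theorem}

Thus, for two AT systems and arbitrary multi-indices, $\det Y_{1,1}$ has real simple zeros, and these interlace when one $n_k$ and one $m_l$ are increased by one. The example in (c) has the smallest possible $p$, $q$ and $n$.

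The second theorem proves Delvaux's heuristic at every finite $n$. Let $\zeta_1\le\dots\le\zeta_n$ be the zeros of $P$, and put $V=\Var(x_1+\dots+x_n)$.

\begin{theorem}\label{thm:typical}
In every Chebyshev ensemble,
\begin{equation}\label{eq:maj}
\sum_{j>n-k}\zeta_j\le\sum_{j>n-k}\E x_j\qquad(1\le k\le n),
\end{equation}
with equality for $k=n$. Moreover,
\begin{equation}\label{eq:main}
\E\sum_{k=1}^n(x_k-\zeta_k)^2\le V .
\end{equation}
For every $n$ there is a Chebyshev ensemble with $V>0$ for which \eqref{eq:maj} and \eqref{eq:main} are equalities.
\end{theorem}

\begin{theorem}\label{thm:var}
\emph{(a)} Consider $n$ non-intersecting Brownian bridges on $[0,1]$, with variance parameter $\sigma^2$ and arbitrary, possibly repeated, starting and ending points. At time $t\in(0,1)$,
\[
\E\sum_k(x_k-\zeta_k)^2\le V=n\sigma^2t(1-t).
\]
\emph{(b)} For each $r\ge1$ there is $C_r<\infty$ with the following property. Every Chebyshev MOP ensemble with $\Gamma\subset[a,b]$ and $\min(p,q)=r$ satisfies
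\[
\E\sum_k(x_k-\zeta_k)^2\le V\le C_r(b-a)^2 ,
\]
whatever $n$, the multi-indices, the weights and $\mu$ are. The best constant for $r=1$ is $C_1=1/4$.
\end{theorem}

In case (a) with the usual scaling $\sigma^2=1/n$, and in case (b) with $r,a,b$ fixed, it follows that the quadratic Wasserstein distance satisfies
\[
\E\,W_2\Bigl(\frac1n\sum_k\delta_{x_k},\frac1n\sum_k\delta_{\zeta_k}\Bigr)^2=O(1/n).
\]
So zeros and particles have the same limit distribution whenever either has one. No information about recurrence coefficients is needed. For $r\ge2$ our proof does not give an explicit $C_r$.

These results rest on a zero-free theorem. For nonzero complex numbers let $d(a,b)=|\operatorname{Arg}(a/b)|\in[0,\pi]$, and put
\[
\ell(a_1,\dots,a_N)=\sum_{j=1}^Nd(a_j,a_{j+1}),\qquad a_{N+1}=a_1 .
\]

\begin{theorem}\label{thm:phase}
Consider a Chebyshev ensemble and an admissible $\varphi:\Gamma\to\C\setminus\{0\}$. If
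\begin{equation}\label{eq:phase}
\ell(\varphi(t_1),\dots,\varphi(t_N))<2\pi\quad\text{for all $N$ and all $t_1<\dots<t_N$ in $\Gamma$,}
\end{equation}
then $\E\prod_j\varphi(x_j)\ne0$.
\end{theorem}

The threshold $2\pi$ is sharp: take $n=1$, two equally likely points, and $\varphi=\pm1$. One consequence is that the number of particles in an interval is distributed as a sum of independent Bernoulli variables (Corollary~\ref{cor:real}). This is well known for Hermitian kernels \cite{HKPV}, but the kernels here are in general not Hermitian.

The proof of Theorem~\ref{thm:phase} combines classical ideas: sign variation and Gaussian smoothing from total positivity \cite{GK,Kar}, the signed cyclic symmetry of the totally nonnegative Grassmannian \cite{Pos}, and Crofton's averaging over directions.

\section{The zero-free theorem}

We use Richter's theorem \cite[Theorem 1.24]{Sch}: given finitely many integrable functions on a measure space, there is a finitely supported positive measure giving each of them the same integral. We may therefore replace $\Gamma$ by a finite subset, with a positive mass at each point, while preserving any finite list of matrices $H(\varphi)$. The subset has at least $n$ points because $H(1)$ is invertible. The Chebyshev and weak Chebyshev properties pass to subsets.

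Sign changes are always counted after deleting zeros. The next lemma is classical \cite{GK}.

\begin{lemma}\label{lem:sign}
Let $\Gamma$ be finite with at least $n$ points, all of positive mass, and let $f,g$ be Chebyshev systems.
\begin{itemize}
\item[(i)] If $c\in\R^n\setminus\{0\}$, then $c^Tf$ has at most $n-1$ zeros and at most $n-1$ sign changes.
\item[(ii)] If $u\not\equiv0$ is real and $\int ug\,d\mu=0$, then $u$ has at least $n$ sign changes.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Any $n$ of the vectors $f(t)$ are independent, which bounds the number of zeros. For $t_0<\dots<t_n$, Cramer's rule gives $\sum_j(-1)^j\Delta_jf(t_j)=0$, where $\Delta_j>0$ is the determinant with $t_j$ omitted. So $c^Tf$ cannot alternate strictly on these points.

(ii) By independence, the support of $u$ has more than $n$ points. If $u$ has at most $n-1$ sign changes, split the support into exactly $n$ consecutive nonempty blocks $\Gamma_k$ on which $u$ has constant sign. By multilinearity, the vectors $\int_{\Gamma_k}|u|g\,d\mu$ have positive determinant. But a signed sum of them is $\int ug\,d\mu=0$, a contradiction.
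\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
By \eqref{eq:and} and Richter's theorem we may assume $\Gamma=\{t_1<\dots<t_N\}$, with positive masses. We must show that $H(\varphi)$ is invertible.

\emph{Step 1: strict ensembles.} Suppose $c^TH(\varphi)=0$ with $c\in\C^n\setminus\{0\}$. Put $v=c^Tf$ and $u=\varphi v$. Then $v\not\equiv0$ and $\int ug\,d\mu=0$. Let $s_1<\dots<s_m$ be the points where $v\ne0$. For $w\in\{u,v\}$ define
\[
w_j=w(s_j)\quad(1\le j\le m),\qquad w_{m+1}=(-1)^{n-1}w_1 .
\]
Let $\nu_w(\alpha)$ be the number of sign changes of the sequence $\re(e^{i\alpha}w_j)$, $1\le j\le m+1$. For all but finitely many $\alpha\in[0,\pi)$ no term of either sequence vanishes. Comparing the first and last terms then gives
\[
\nu_w(\alpha)\equiv n-1\pmod2 .
\]
Lemma~\ref{lem:sign}(i), applied to $\re(e^{i\alpha}v)$, gives $\nu_v(\alpha)\le n$, since the last term adds at most one sign change. Lemma~\ref{lem:sign}(ii), applied to $\re(e^{i\alpha}u)$, gives $\nu_u(\alpha)\ge n$. By parity,
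\begin{equation}\label{eq:gap}
\nu_v(\alpha)\le n-1,\qquad\nu_u(\alpha)\ge n+1 .
\end{equation}

For $a,b\ne0$, the set of $\alpha\in[0,\pi)$ for which $\re(e^{i\alpha}a)$ and $\re(e^{i\alpha}b)$ have opposite signs has measure $d(a,b)$. Also $d(aa',bb')\le d(a,b)+d(a',b')$. Integrating \eqref{eq:gap} therefore gives
\[
2\pi\le\int_0^\pi(\nu_u-\nu_v)\,d\alpha
=\sum_{j=1}^m\bigl(d(u_j,u_{j+1})-d(v_j,v_{j+1})\bigr)
\le\ell(\varphi(s_1),\dots,\varphi(s_m)).
\]
This contradicts \eqref{eq:phase}.

\emph{Step 2: the general case.} Identify $\varphi$ with the vector of its values. Deleting terms does not increase $\ell$, so \eqref{eq:phase} says that $\varphi$ lies in the open set
\[
\mathcal U=\{a\in(\C\setminus\{0\})^N:\ell(a)<2\pi\}.
\]
This set is connected. Indeed, for $a\in\mathcal U$ the cyclic sum of the numbers $\operatorname{Arg}(a_{j+1}/a_j)$ is a multiple of $2\pi$ of modulus less than $2\pi$, so it is zero. Hence $a_j=e^{b_j}$, where the cyclic sum of $|\im(b_{j+1}-b_j)|$ equals $\ell(a)$. The path $(e^{sb_j})_j$, $0\le s\le1$, joins $(1,\dots,1)$ to $a$ inside $\mathcal U$.

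For $0<\delta<1$ put $f^\delta(t_j)=\sum_i\delta^{(i-j)^2}f(t_i)$, and define $g^\delta$ in the same way. All minors of $[\delta^{(i-j)^2}]$ are positive, being generalized Vandermonde determinants up to positive factors. The maximal minors of $f$ and of $g$ are nonnegative and not all zero. By Cauchy--Binet, $f^\delta$ and $g^\delta$ are Chebyshev systems.

By Step 1 the corresponding polynomials $\varphi\mapsto\det H^\delta(\varphi)$ have no zeros in $\mathcal U$. As $\delta\to0$ they converge locally uniformly to $\det H(\varphi)$, which is nonzero at $\varphi=1$. By Hurwitz's theorem it has no zeros in $\mathcal U$.
\end{proof}

Call $h:\Gamma\to\R$ \emph{cyclically unimodal} if $h-c$ has at most two sign changes for every $c\in\R$. Examples are monotone functions, indicators of intervals, and functions that are monotone up to some point and constant after it. The property is preserved by composing $h$ with a continuous strictly monotone function.

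\begin{lemma}\label{lem:uni}
Let $\varphi=|\varphi|e^{i\theta}$ be nowhere zero, where $\theta$ is cyclically unimodal and takes values in an open interval of length $\pi$. Then \eqref{eq:phase} holds.
\end{lemma}

\begin{proof}
Put $\theta_j=\theta(t_j)$ and $\theta_{N+1}=\theta_1$. If $c$ is none of these values, the sequence $(\theta_j-c)_{j\le N+1}$ has an even number of sign changes, and at most three. So it has at most two. Integrating over $c$ gives
$\sum_j|\theta_{j+1}-\theta_j|\le2(\max_j\theta_j-\min_j\theta_j)<2\pi$.
\end{proof}

\begin{corollary}\label{cor:real}
In a Chebyshev ensemble, let $h$ be admissible and cyclically unimodal. Then the eigenvalues of $A(h)$ are real and lie between $\inf h$ and $\sup h$. For every interval $J$, the number $N_J$ of particles in $J$ is distributed as a sum of independent Bernoulli variables whose parameters are the eigenvalues of $A(\one_J)$.
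\end{corollary}

\begin{proof}
We have $\det(z-A(h))=\E\prod_j(z-h(x_j))$. For nonreal $z$, the argument of $z-h$ is a continuous strictly monotone function of $h$, with values in an open interval of length $\pi$. So the determinant is nonzero by Lemma~\ref{lem:uni} and Theorem~\ref{thm:phase}. For real $z<\inf h$ or $z>\sup h$, the product has a constant strict sign. Finally, \eqref{eq:and} gives $\E s^{N_J}=\prod_i(1-\lambda_i+\lambda_is)$, where $\lambda_i\in[0,1]$ are the eigenvalues of $A(\one_J)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:zeros}}

\subsection*{Part (a)}

Reality is Corollary~\ref{cor:real} with $h(x)=x$. Now let the ensemble be strict, with $n\ge2$. Applying Richter's theorem to $H(1)$ and $H(x)$, we may assume $\Gamma=\{t_1<\dots<t_N\}$, with positive masses. A superscript $\circ$ denotes objects built from the first $n-1$ components of $f$ and $g$.

\medskip
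\noindent\textbf{Claim.} \emph{Suppose $f^\circ,g^\circ$ define a Chebyshev ensemble. Suppose also that each nontrivial real combination of the components of $f^\circ$, or of $g^\circ$, has at most $n-2$ sign changes and is nonzero at two or more points. Then $P$ and $P^\circ$ have simple, strictly interlacing zeros.}

\medskip
To prove this, add a point $t_*>t_N$ of mass one, with $f(t_*)=g(t_*)=e_n$, the last standard basis vector. The new maximal minors are maximal minors of $f^\circ$ and $g^\circ$, so the enlarged ensemble is Chebyshev. For $z,w$ in the upper half-plane put $\varphi(t_j)=z-t_j$ and $\varphi(t_*)=w$. The argument of $\varphi$ lies in $(0,\pi)$ and is monotone except at the last point. Lemma~\ref{lem:uni} and Theorem~\ref{thm:phase} give
\[
0\ne\det\bigl(H(z-x)+we_ne_n^T\bigr)=\det H(1)\,P(z)+w\det H^\circ(1)\,P^\circ(z).
\]
Since $P^\circ(z)\ne0$ and $w$ is arbitrary, $\im(P/P^\circ)\ge0$ in the upper half-plane. The poles of the real rational function $P/P^\circ$ are therefore simple with negative residues:
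\[
\frac{P(z)}{P^\circ(z)}=z+c_0-\sum_j\frac{c_j}{z-\eta_j},\qquad c_0,\eta_j\in\R,\quad c_j>0 .
\]
Such a function has simple, alternating zeros and poles. It remains to show that $P$ and $P^\circ$ have no common zero.

Suppose $\zeta\in\R$ is a common zero. Then $T=H(\zeta-x)$ and its leading block $T^\circ$ are both singular. We first show that $T$ has a real left or right null vector with last coordinate zero. Take a real right null vector of $T$. If its last coordinate is nonzero, then the first $n-1$ entries of the last column of $T$ form a vector in the range of $T^\circ$. In that case any real left null vector of $T^\circ$, extended by zero, is a left null vector of $T$.

By the symmetry between $f$ and $g$, we may thus assume that some nontrivial real combination $v=c^Tf^\circ$ satisfies $\int(\zeta-x)v\,g\,d\mu=0$. By hypothesis, $(\zeta-x)v$ is not identically zero and has at most $n-1$ sign changes. This contradicts Lemma~\ref{lem:sign}(ii) and proves the Claim.

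If $f^\circ,g^\circ$ are Chebyshev systems, the hypotheses of the Claim follow from Lemma~\ref{lem:sign}(i), since $N\ge n$. This proves interlacing.

It remains to prove simplicity for an arbitrary strict ensemble. If $N=n$, then $P=\prod_j(z-t_j)$. If $N>n$, multiply $f$ and $g$ by matrices of determinant one so that $f(t_N)=g(t_N)=e_n$. This does not change the ensemble. Now $f^\circ,g^\circ$ vanish at $t_N$ and are Chebyshev systems on the other $N-1\ge n$ points. So the Claim applies again.

\subsection*{Part (b)}

For $\varphi=(z-x)^{-1}$, Lemma~\ref{lem:uni} applies directly.

Let $y\ne z$ lie in the same open half-plane. The M\"obius map $\varphi(x)=(y-x)/(z-x)$ sends the opposite closed half-plane, together with $\infty$, onto a closed disc not containing $0$. It sends $\R$ injectively into the boundary circle. So $\varphi$ has a continuous argument on $\R$ that ranges over an interval of length less than $\pi$ and takes each value at most twice. Lemma~\ref{lem:uni} applies again.

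Finally, for $y\notin[a,b]$ the argument of $y-x$ is monotone on $[a,b]$. Its total change is the angle under which $[a,b]$ is seen from $y$. So $\ell$ is at most twice this angle for the function $(y-x)^{\pm1}$. Since $\ell$ is subadditive under products, \eqref{eq:phase} holds for the product in the statement. In all three cases Theorem~\ref{thm:phase} gives the result.

\subsection*{Part (c)}

Let $\rho$ be odd, smooth and compactly supported. Put $w=e^{-x^2}+\varepsilon\rho$, which is positive for small $\varepsilon>0$. Take $d\mu=dx$ and
\[
f=\sqrt w\,(1,\,1+x^2)^T,\qquad g=\sqrt w\,(1,\,1+x^4)^T .
\]
This is a MOP ensemble with both multi-indices equal to $(1,1)$. Its density is proportional to
\[
(x_2^2-x_1^2)^2(x_1^2+x_2^2)\,w(x_1)w(x_2)\ge0 .
\]
By parity, $H(1)$ does not depend on $\varepsilon$ or $\rho$, and
\[
H(x)=\varepsilon\int x\rho(x)\begin{pmatrix}1&1+x^4\\1+x^2&(1+x^2)(1+x^4)\end{pmatrix}dx .
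\]
The four odd polynomials integrated against $\rho$ have different degrees, so they are linearly independent on $(0,\infty)$. Hence $\rho$ can be chosen to give the integral any prescribed real matrix value. Choose the value $H(1)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $P(z)=z^2+\varepsilon^2$. \qed

\section{Proof of Theorem~\ref{thm:typical}}

Write $X_h=\sum_jh(x_j)$. Compare the coefficients of $s$ and $s^2$ in $\det(1+sA(h))=\E\prod_j(1+sh(x_j))$ and polarize. For real Borel functions of at most linear growth this gives
\begin{equation}\label{eq:cov}
\E X_h=\tr A(h),\qquad
\Cov(X_{h_1},X_{h_2})=\tr A(h_1h_2)-\tr\bigl(A(h_1)A(h_2)\bigr).
\end{equation}
The first identity holds for every admissible $h$. In particular,
\begin{equation}\label{eq:mom}
\sum_k\zeta_k=\sum_k\E x_k,\qquad V=\E\sum_kx_k^2-\sum_k\zeta_k^2 .
\end{equation}

We use the Lax conjecture, proved by Helton--Vinnikov \cite{HV} and Lewis--Parrilo--Ramana \cite{LPR}, in the following form.

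\medskip
\noindent\textbf{Lax theorem.} \emph{Let $M_1,M_2$ be real $n\times n$ matrices such that every real linear combination of them has only real eigenvalues. Then there are real symmetric $n\times n$ matrices $M_1',M_2'$ with
$\det(z-\alpha M_1-\beta M_2)=\det(z-\alpha M_1'-\beta M_2')$ for all $z,\alpha,\beta$.}

\medskip
\emph{Majorization.} For admissible cyclically unimodal $h$, let $S_k(h)$ be the sum of the $k$ largest eigenvalues of $A(h)$. Let $\one_s$ be the indicator of $(s,\infty)$ and let $N_s=X_{\one_s}$. By Corollary~\ref{cor:real}, $N_s$ is distributed as a sum of $n$ Bernoulli variables. The sum of any $k$ of them is at most the minimum of $k$ and the total. Taking those with the largest parameters gives
\begin{equation}\label{eq:step}
S_k(\one_s)\le\E\min(k,N_s)=\E\sum_{j>n-k}\one_s(x_j).
\end{equation}

Fix $s_1<\dots<s_m$ and put $h_i=\one_{s_1}+\dots+\one_{s_i}$. For $i\ge2$ and real $\alpha,\beta$, the function $\alpha h_{i-1}+\beta\one_{s_i}$ is monotone on $(-\infty,s_i]$ and constant on $(s_i,\infty)$. So it is cyclically unimodal. By Corollary~\ref{cor:real}, the Lax theorem applies to $A(h_{i-1})$ and $A(\one_{s_i})$. The sum of the $k$ largest eigenvalues is subadditive on symmetric matrices (Ky Fan's inequality). Hence
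\[
S_k(h_i)\le S_k(h_{i-1})+S_k(\one_{s_i}).
\]
Induction and \eqref{eq:step} give
\begin{equation}\label{eq:stair}
S_k(h)\le\E\sum_{j>n-k}h(x_j)
\end{equation}
for $h=h_m$, and therefore also for $h=c+\delta h_m$ with $c\in\R$ and $\delta>0$.

For a positive integer $M$, apply this to
\[
h(x)=-M+M^{-1}\,\#\{i\in\mathbb Z:|i|\le M^2,\ i/M<x\}.
\]
As $M\to\infty$ we have $h(x)\to x$, and $|h(x)|\le|x|+1$. By dominated convergence and continuity of eigenvalues, \eqref{eq:stair} becomes \eqref{eq:maj}. Equality for $k=n$ is part of \eqref{eq:mom}.

\emph{The quadratic bound.} Summation by parts and \eqref{eq:maj} give
\[
\sum_{k=1}^n\zeta_k(\E x_k-\zeta_k)=\sum_{k=2}^n(\zeta_k-\zeta_{k-1})\sum_{j\ge k}(\E x_j-\zeta_j)\ge0 .
\]
By \eqref{eq:mom},
\[
\E\sum_k(x_k-\zeta_k)^2=V-2\sum_k\zeta_k(\E x_k-\zeta_k)\le V .
\]

\emph{Sharpness.} Take $d\mu=dx$ and $f_k=g_k=\one_{(k,k+1)}$. This is a Chebyshev ensemble in which the $x_k$ are independent and uniform on $(k,k+1)$. So $P=\prod_k(z-\E x_k)$, and \eqref{eq:maj} and \eqref{eq:main} are equalities. \qed

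\section{Proof of Theorem~\ref{thm:var}}

By \eqref{eq:main}, it suffices to check the Chebyshev property in (a) and to control $V$.

\subsection*{Part (a)}

Let the distinct starting points be $a_k$, with multiplicities $n_k$, and the distinct ending points be $b_l$, with multiplicities $m_l$. By \cite{DK}, the positions at time $t$ form the MOP ensemble with $d\mu=dx$ and
\[
w_{1,k}(x)=e^{-(x-a_k)^2/(2\sigma^2t)},\qquad w_{2,l}(x)=e^{-(x-b_l)^2/(2\sigma^2(1-t))}.
\]
Put $\tau=\sigma^2t(1-t)$. Equivalently, $d\mu=e^{-x^2/(2\tau)}dx$, the components of $f$ are $x^ie^{c_kx}$ ($i<n_k$) with distinct real $c_k$, and $g$ has the same form. By Rolle's theorem, a nontrivial real combination of these $n$ functions has at most $n-1$ real zeros. So $\det[f_i(x_j)]$ has a constant strict sign on $x_1<\dots<x_n$, and likewise for $g$. The ensemble is therefore strict Chebyshev.

Translating all $x_j$ by $s$ multiplies $\det[f_i(x_j)]$ by $e^{s\sum_kn_kc_k}$, and similarly for $g$. Write $x_j=\bar x+y_j$ with $\sum_jy_j=0$. The density is then a function of $y$ times $\exp(c\bar x-n\bar x^2/(2\tau))$, for some constant $c$. Thus $\bar x$ is Gaussian with variance $\tau/n$, and $V=n\tau$.

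\subsection*{Part (b)}

An increasing affine change of variable preserves the class of ensembles, so let $[a,b]=[-1,1]$.

\emph{Step 1: a finite-rank identity.} Put $A=A(x)$ and $B=A(x^2)-A^2$. By \eqref{eq:cov}, $\tr B=V$. We have
\[
H(1)B=H(x^2)-H(x)H(1)^{-1}H(x).
\]
If $xf_i=c^Tf$ for some $c$, then row $i$ of $H(x)$ is $c^TH(1)$ and row $i$ of $H(x^2)$ is $c^TH(x)$. So row $i$ of $H(1)B$ vanishes. This leaves at most $p$ nonzero rows, and in the same way at most $q$ nonzero columns. Hence $B=B_1B_2$, with $B_1$ of size $n\times r$ and $B_2$ of size $r\times n$.

For complex $u,v$ with $|u|,|v|<1$, put
\[
M(u,v)=\E\prod_j(1-ux_j)(1-vx_j)=\det\bigl((1-uA)(1-vA)+uvB\bigr).
\]
From a point outside the closed unit disc, $[-1,1]$ is seen under an angle less than $\pi/2$. So $M$ has no zeros in the bidisc, by Theorem~\ref{thm:zeros}(b). Define
\begin{equation}\label{eq:D}
D(u,v)=\frac{M(u,v)}{M(u,0)M(0,v)}=\det\bigl(I_r+uvB_2(1-uA)^{-1}(1-vA)^{-1}B_1\bigr)
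\end{equation}
and, for $u\ne0$,
\[
R(u)=u^{-1}I_r-uB_2(1-uA)^{-1}B_1 .
\]
Since $u(1-uA)^{-1}-v(1-vA)^{-1}=(u-v)(1-uA)^{-1}(1-vA)^{-1}$, we obtain
\begin{equation}\label{eq:rank}
\det\bigl(R(u)-R(v)\bigr)=(u^{-1}-v^{-1})^rD(u,v).
\end{equation}

\emph{Step 2: the case $r=1$.} As $D$ has no zeros, \eqref{eq:rank} shows that the holomorphic function
\[
R(1/y)=y-V/y+O(y^{-2})
\]
is injective on $|y|>1$. By Gronwall's area theorem, the coefficient of $1/y$ of such a function has modulus at most one. So $V\le1$, that is, $C_1=1/4$ works. It is attained by $n=1$ and $x_1=\pm1$ with equal probabilities.

\emph{Step 3: a variance comparison.} We claim that every Chebyshev ensemble in $[-1,1]$ satisfies
\begin{equation}\label{eq:lip}
\Var X_\chi\le\|\chi'\|_\infty^2V\qquad\text{for real }\chi\in C^1[-1,1].
\end{equation}
For $s\le t$, \eqref{eq:cov} gives $\Cov(N_s,N_t)=\tr(M_1M_2)$, where $M_1=A(1-\one_s)$ and $M_2=A(\one_t)$. Every function $\alpha(1-\one_s)+\beta\one_t$ is constant on each of three consecutive intervals, so it is cyclically unimodal. The Lax theorem therefore applies to $M_1,M_2$. The symmetric matrices $M_1',M_2'$ are positive semidefinite by Corollary~\ref{cor:real}. Comparing the traces of the squares of the two pencils gives
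\[
\Cov(N_s,N_t)=\tr(M_1'M_2')\ge0 .
\]
Since $X_\chi=n\chi(-1)+\int_{-1}^1\chi'(s)N_s\,ds$, it follows that
\[
\Var X_\chi=\iint\chi'(s)\chi'(t)\Cov(N_s,N_t)\,ds\,dt
\le\|\chi'\|_\infty^2\iint\Cov(N_s,N_t)\,ds\,dt .
\]
The last integral is $V$, which proves \eqref{eq:lip}.

\emph{Step 4: general $r$.} Suppose there is a sequence of ensembles in the class, with $r$ fixed, along which $V\to\infty$. We derive a Gaussian limit from the zero-free region, in the spirit of \cite{LPRS}, and show that it contradicts \eqref{eq:rank}.

Replacing $\mu$ by $e^\psi\mu$, with $\psi$ bounded and real, preserves the class. Let $V_\psi$ be the resulting value of $V$. Since $V_\psi\le n^2$, we may modify each ensemble of the sequence in this way so that
\[
V_\psi\le2V\quad\text{for all bounded real }\psi,
\]
and still $V\to\infty$. The second derivative of $s\mapsto\log\E e^{sX_\chi}$ is the variance of $X_\chi$ for the measure $e^{s\chi}\mu$. So \eqref{eq:lip} and Taylor's formula give
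\begin{equation}\label{eq:subg}
\log\E e^{X_\chi}-\E X_\chi\le\|\chi'\|_\infty^2V .
\end{equation}

Since $M$ has no zeros, the function
\[
\Psi(u,v)=\log M(u,v)-\E\sum_j\bigl(\log(1-ux_j)+\log(1-vx_j)\bigr),\qquad\Psi(0,0)=0,
\]
is holomorphic in the bidisc. For $|u|,|v|\le1/2$, apply \eqref{eq:subg} to $\chi(x)=\log|1-ux|+\log|1-vx|$. Here $\|\chi'\|_\infty\le2$ and $|M(u,v)|\le\E e^{X_\chi}$, so $\re\Psi\le4V$. The Borel--Carath\'eodory inequality for $\lambda\mapsto\Psi(\lambda u,\lambda v)$ on $|\lambda|\le2$ then gives $|\Psi|\le8V$ for $|u|,|v|\le1/4$. In that region,
\[
|\log D(u,v)|=|\Psi(u,v)-\Psi(u,0)-\Psi(0,v)|\le24V .
\]
By \eqref{eq:D}, the Taylor series of $\log D$ is $Vuv$ plus terms of degree at least three. By Cauchy's estimates, the coefficient of $u^jv^k$ has modulus at most $24V\cdot4^{j+k}$. Consequently, for fixed $s,t\in(0,1)$,
\begin{equation}\label{eq:limit}
(t-s)^rD\bigl(s/\sqrt V,\,t/\sqrt V\bigr)\longrightarrow(t-s)^re^{st}.
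\end{equation}

Expanding in complementary minors writes $\det(R(u)-R(v))$ as a sum of $\binom{2r}r$ products of a function of $u$ and a function of $v$. By \eqref{eq:rank}, the left side of \eqref{eq:limit} is therefore a kernel in $(s,t)$ of rank at most $\binom{2r}r$. All its minors of larger order vanish, and this property passes to the limit.

But the functions $t\mapsto(t-s)^re^{st}$ with distinct $s$ are linearly independent on $(0,1)$. So the limit kernel has nonzero minors of every order. This contradiction shows that $V$ is bounded on the class. \qed

\end{document}
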